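\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\oo}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bs}{\boldsymbol}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
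\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A Verlinde formula for ruled surfaces]{A Verlinde formula in arbitrary rank for K-theoretic Donaldson invariants of ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a ruled surface over a curve of any genus, with fibre class $F$, and let $L$ be a line bundle on $X$ of fibre degree $m\ge0$. We determine the Euler characteristics of the determinant bundles $\mu(L)$ on the moduli spaces of semistable sheaves of any rank $r$ on $X$, for polarizations in an explicit neighbourhood of $F$. Their generating function over $c_2$ is an algebraic function, given by a finite sum which deforms the Verlinde formula for $SL_m$ at level $r$. For $m\le2$ it is an explicit rational function. The formulas of G\"ottsche and Yuan for rational ruled surfaces are the case $r=2$, $m\le 2$ in genus $0$.
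\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $C$ is a smooth projective complex curve of genus $g$ and $\pi:X=\PP(W)\to C$ is a ruled surface, with $\pi_*\oo(1)=W$. The $K$-theoretic Donaldson invariants of \cite{GNY} are the analogues for surfaces of the Verlinde numbers. G\"ottsche and Yuan \cite[Thm.~1.2]{GY} found their generating functions in rank $2$ on $\PP^1\times\PP^1$ and on the blowup of $\PP^2$ in a point, for line bundles of fibre degree $0$, $1$, $2$ and polarizations near the fibre class. We extend this to all ranks, all ruled surfaces and all nonnegative fibre degrees.

\subsection{$K$-theoretic Donaldson invariants}
Let $F$ be the fibre class, and define $G\in\frac12H^2(X,\Z)$ by $G^2=0$, $\<F,G\>=1$. Then $K_X=(2g-2)F-2G$. We normalize polarizations as $H=\alpha F+G$ with $\alpha\in\Q_{>0}$.

Let $M_H^X(r,d,l)$ be the moduli space of Gieseker $H$-semistable sheaves of rank $r\ge1$ with $c_1=dF$, $c_2=l$ and fixed determinant. For $H$ close to $F$ the condition on $c_1$ is no restriction, because semistable sheaves are then trivial on the generic fibre up to a twist \cite[\S5.3]{HL}. We call $\alpha$ a \emph{wall} if some slope semistable sheaf with these invariants has a subsheaf of the same slope and of nonzero fibre degree.

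Let $L=nF+mG$ be a line bundle with $r\mid dm$. Let $v\in K(X)$ have rank $0$, determinant $L$ and $\chi(v)=-dm/r$. If $\alpha$ is not a wall, then
$$\lambda(v):=\det R\Gamma(X,E\otimes v)^{-1}$$
defines a line bundle $\mu(L)$ on $M^X_H(r,d,l)$, see \cite[Chap.~8]{HL}. Its Euler characteristic is the $K$-theoretic Donaldson invariant. This is a polynomial in $n$ and $m$, so it is determined by its values for $m\ge0$.

\subsection{Results for ruled surfaces}
Let $m\ge1$. Let $\mathcal B_{r,m}$ be the set of all $m$-element subsets $x^\circ=\{x_1^\circ,\dots,x_m^\circ\}$ of $\C$ with $\prod x_i^\circ=1$ for which
$$\zeta:=(-1)^{m-1}(x_i^\circ)^{r+m}$$
is independent of $i$. Note that $\zeta^m=1$. This finite set indexes the Verlinde formula for $SL_m$ at level $r$. Let $y_1^\circ,\dots,y_m^\circ$ be the roots of $y^m=(-1)^{m-1}$. Consider the equations
\begin{equation}\label{bethe}
\begin{aligned}
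x_1\cdots x_m&=1,&\qquad x_i^{r+m}\prod\nolimits_j(1-x_iy_j)^{-2}&\ \text{ is independent of }i,\\
y_1\cdots y_m&=t,&\qquad y_j^{m}\prod\nolimits_i(1-x_iy_j)^{-2}&\ \text{ is independent of }j.
\end{aligned}
\end{equation}
By the implicit function theorem, each $x^\circ\in\mathcal B_{r,m}$ gives a unique solution in $\C[[t^{1/m}]]$ with leading terms $x_i^\circ$ and $y_j^\circ t^{1/m}$. For this solution put
$$D:=\prod_{i,j}(1-x_iy_j),\qquad \Delta(x):=\prod_{i\ne j}(1-x_i/x_j),$$
and let $J$ be the Gram determinant of the quadratic form
\begin{equation}\label{gram}
(r+m)\sum_iu_i^2+m\sum_j\tilde u_j^2+2\sum_{i,j}\frac{x_iy_j}{1-x_iy_j}(u_i+\tilde u_j)^2
\end{equation}
on the lattice $\{(u,\tilde u)\in\Z^{2m}\mid\sum u_i=\sum\tilde u_j=0\}$. At $t=0$ we have $D=1$ and $J=m^{m+1}(r+m)^{m-1}$. Define
\begin{equation}\label{Z}
Z_{r,d}(L;t):=\Big(\frac rm\Big)^g\sum_{x^\circ\in\mathcal B_{r,m}}\zeta^{dm/r}\,D^{-2n/m}\left(\frac{\Delta(x)\Delta(y)}{D^2J}\right)^{1-g}.
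\end{equation}
For $m=0$ put $Z_{r,d}(L;t):=(1-t)^{-(n+1-g)}$.

\begin{Theorem}\label{main}
Let $L=nF+mG$ with $m\ge0$ and $r\mid dm$. Let $H=\alpha F+G$ be ample, and assume that $M_H^X(r,d,l)$ is nonempty. Then
$$\chi\big(M_H^X(r,d,l),\mu(L)\big)=\Coeff_{t^l}\big[Z_{r,d}(L;t)\big]$$
in each of the following cases.
\begin{enumerate}
\item $\alpha>l/2$. (There are no walls in this range.)
\item $\alpha$ is not a wall, and
$$\alpha>g-\tfrac12,\qquad \alpha\ge\frac{n+r+r^2/4}{m+r+4},\qquad \max(m-2,0)\,l<2(n+1-2g).$$
\end{enumerate}
\end{Theorem}

Thus in the chamber next to $F$ a single algebraic function gives the invariants of all the nonempty moduli spaces.

\subsection{Results for small fibre degree}
For $m\le2$ the inequalities in (2) do not involve $l$, and the equations \eqref{bethe} can be solved.

\begin{Corollary}\label{small}
\begin{enumerate}
\item $Z_{r,d}(nF+G;t)=r^g(1-t)^{-2(n+1-g)}$.
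\item Put $\Pi_w:=(1-tw)(1-t/w)$. Then $Z_{r,d}(nF+2G;t)$ is the rational function
$$\frac{(r/2)^g}{(1-t)^{3(n+1-g)}}\sum_w\varepsilon_w\left(\frac{(1-t)(1+t)^2}{\Pi_w}\right)^{n}\left(\frac{(1+t)(2-w-w^{-1})}{2r\Pi_w+4(1-t^2)}\right)^{1-g}.$$
Here $w$ runs through the $r+1$ roots $w\ne1$ of $w^r(w-t)^2=(1-tw)^2$. The sign $\varepsilon_w$ is $1$ if $r\mid d$, and $-w^{r/2}(w-t)/(1-tw)$ otherwise.
\item In particular
$$Z_{2,d}(nF+2G;t)=2^{g-1}\,\frac{2^g(1+t)^n+(-1)^d(1-t)^n}{(1-t)^{3(n+1-g)}}.$$
\end{enumerate}
\end{Corollary}

For $r=2$, $g=0$ and $t=\Lambda^4$, the series with $m\le 2$ are those of \cite[Thm.~1.2]{GY}. For $n\ge0$ our range $\alpha\ge\frac{n+3}{m+6}$ contains the range $\alpha\ge\frac{n+2}4$ given there.

The closest later work is G\"ottsche's \cite{Go}. In rank $2$ and for fixed polarization, he proves rationality of the generating functions on $\PP^2$, its blowups and $\PP^1\times\PP^1$, and gives an algorithm for them. In higher rank Yuan \cite{Yu1,Yu2} proves cases of strange duality with $c_1=0$, for instance for plane curves of degree at most $3$. Motivic invariants of ruled surfaces were computed in all ranks by Mozgovoy \cite{Mo}. In physics, sums over solutions of Bethe equations have been proposed for related five-dimensional indices \cite{HYZ}. We do not obtain a formula for $m\ge3$ with $H$ fixed and $l$ large, nor for $\PP^2$; see Remark~\ref{three}.

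The plan of the proof follows Halpern-Leistner's treatment of Higgs bundles \cite{Ha2} (see also \cite{AGP}): replace the moduli space by a larger derived stack, and apply the index formula of Teleman and Woodward \cite{TW}. Our stack parametrizes maps between sheaves on $C$ which have torsion, so that formula does not apply directly. In \S\ref{torsion} we integrate out the torsion, using the localization method of Marian and Oprea \cite{MO}, which was applied in $K$-theory in \cite{OS,SZ}. In \S\ref{proof} we show that the effect of the torsion is to replace $r$ out of $r+m$ roots of an equation by the other $m$, as in the classical rank-level symmetry of Verlinde numbers \cite{Za}. The outcome fits Le Potier's strange duality, since a general sheaf on a curve in $|L|$ is resolved by two bundles of rank $m$ from $C$.

\section{Background Material}

\subsection{Determinant line bundles}
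Fix $r,d,l$. Let $\cM_H$ be the stack of $H$-semistable sheaves with these invariants, the determinant being allowed to vary.

\begin{Lemma}\label{fixdet}
If $m>0$ and $\alpha$ is not a wall, then
$$\chi(\cM_H,\lambda(v))=(m/r)^g\chi(M^X_H(r,d,l),\mu(L)).$$
\end{Lemma}
\begin{proof}
Write $M=M_H^X(r,d,l)$. The left hand side can be computed on the moduli space $M'$ of $\cM_H$. The map $M\times\Pic^0(C)\to M'$, $(E,\mathcal L)\mapsto E\otimes\pi^*\mathcal L$, is finite \'etale of degree $r^{2g}$. The pullback of $\lambda(v)$ restricts to $\mu(L)$ on each $M\times\{\mathcal L\}$, because $v\otimes\pi^*\mathcal L-v$ is a zero-cycle of degree $0$ and $\det E$ is fixed. On $\{E\}\times\Pic^0(C)$ it is numerically $rm$ times the theta divisor, because $\pi_!(E\otimes v)$ has rank $rm$. By the seesaw principle its Euler characteristic is $(rm)^g\chi(M,\mu(L))$.
\end{proof}

\subsection{Stratifications}
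Let $\cY=\cY^{ss}\cup\bigcup_i\mathcal S_i$ be a quasi-smooth derived stack with a $\Theta$-stratification. On the centre $\mathcal S_i^0$ of a stratum let $\TT^+$ and $\TT^-$ be the parts of the tangent complex of $\cY$ of positive and negative weight. We use the following result of Halpern-Leistner \cite{Ha1,Ha3}, in the form stated in \cite[\S2.1]{Ha2}.

\begin{Theorem}\label{HL}
Let $\cP$ be a perfect complex on $\cY$.
\begin{enumerate}
\item If $\cP\otimes\det\TT^-$ has negative weights on every $\mathcal S_i^0$, then $R\Gamma(\cY,\cP)=R\Gamma(\cY^{ss},\cP)$.
\item We have
$$\chi(\cY,\cP)=\chi(\cY^{ss},\cP)+\sum_i(-1)^{\rk\TT^-}\chi\big(\mathcal S^0_i,\cP\otimes\det\TT^-\otimes\Sym(\TT^-\oplus(\TT^+)^\vee)\big),$$
provided that the total cohomology on the right is finite dimensional.
\end{enumerate}
\end{Theorem}

Suppose that $\cY$ parametrizes sheaves or complexes $E$ on $X$, with tangent complex $R\Hom(E,E)[1]$, and that the strata parametrize filtered objects. By a \emph{step} we mean a sequence $E'\to E\to E''$, where $E'$ is a proper nonzero member of the filtration.

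\begin{Corollary}\label{crit}
Assume that each $\mathcal S_i$ has a step with
\begin{equation}\label{ineq}
\chi(E'\otimes v)-\chi(E',E'')>0.
\end{equation}
Then $R\Gamma(\cY,\lambda(v))=R\Gamma(\cY^{ss},\lambda(v))$. The same holds after tensoring with a perfect complex pulled back from $\Pic(X)$.
\end{Corollary}
\begin{proof}
The weight of $\lambda(v)\otimes\det\TT^-$ is minus the sum, over all steps, of the left hand side of \eqref{ineq} times the jump of the filtration weights. The jumps can be any positive integers, so we make the one at the given step dominate. Complexes from $\Pic(X)$ have weight $0$.
\end{proof}

\subsection{Gaussian integrals and the index formula}
Let $\omega\in H^2(C)$ be the class of a point and $\kappa:=(1-g)\omega$. A bold letter $\bs a$ denotes an even element of $H^*(C)\otimes\mathbb A$, for a supercommutative $\C$-algebra $\mathbb A$, and $a$ denotes its component in $H^0(C)\otimes\mathbb A$. Functions of $a$ are evaluated at $\bs a$ by Taylor expansion.

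For a nondegenerate quadratic form $Q$ in variables $u=(u_i)$, define a linear functional $\<\ \>_Q$ on polynomials in the K\"unneth components of $\bs u$ by
$$\Big\<\exp\int_C\bs a\cdot\bs u\Big\>_Q=\exp\Big(\frac12\int_C\bs a\cdot Q^{-1}\bs a\Big).$$
Since $H^0(C)$ is paired only with $H^2(C)$, we may allow power series in the components $u_i$.

\begin{Lemma}\label{gauss}
Let $V(u;a)$, $\Psi(u;a)$ be formal power series with $V(u;0)=0$ and $\Psi(0;0)\neq0$. Let $u_a$ be the critical point of $V-\frac12u\cdot Qu$ and $S(a)$ the critical value. Then
$$\Big\<e^{\int_CV(\bs u;\bs a)}\Psi(u;a)\Big\>_Q=e^{\int_CS(\bs a)}\,\Psi(u_a;a)\det\big(1-Q^{-1}\partial_u^2V(u_a;a)\big)^{g-1}.$$
\end{Lemma}
\begin{proof}
Adding $\omega\log\Psi$ to $V$, we can assume $\Psi=1$. By Wick's formula the logarithm of the left hand side is a sum over connected graphs, where an edge contributes $Q^{-1}$ times the class of the diagonal. The diagonal restricts to itself as $2\kappa$. So a graph with first Betti number $b$ and ordinary Feynman weight $w(a)$ contributes $\int_C(2\kappa)^bw(\bs a)$, which is $0$ for $b\ge2$. The weights of the trees sum to $S$, and those of the graphs with $b=1$ sum to $-\frac12\log\det(1-Q^{-1}\partial_u^2V)$.
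\end{proof}

Let $\Bun_r$ be the stack of bundles $B'$ of rank $r$ and arbitrary degree on $C$. Put $\Theta:=\det R\Gamma(B'\otimes K_C^{1/2})^{-1}$. Write formally $\ch B'=\bs b_1+\dots+\bs b_r$. For a representation $U$ of $GL_r$ we denote the classes $R\Gamma(U(B')\otimes K_C^{1/2})$ and $U(B')|_{pt}$ by $\int_C\operatorname{Tr}_U(\bs b)$ and $\operatorname{Tr}_U(b)$. Polynomials in these will be called \emph{even classes}. By Lemma~\ref{gauss}, the index formula \cite[Thm.~2.15]{TW} for $GL_r$ can be stated as follows.

\begin{Theorem}\label{TW}
Let $m>0$, $N:=r+m$ and $Q:=N\sum u_i^2-(\sum u_i)^2$. For every even class $\Phi$,
$$\chi(\Bun_r,\Theta^m\otimes\Phi)=\sum_{b^\circ}\Big\<\Phi\cdot\Big(\frac{\Delta(b)}{\det Q}\Big)^{1-g}\Big\>_Q,\qquad\bs b_i=b_i^\circ e^{\bs u_i}.$$
The sum is over the $r$-element subsets $b^\circ\subset\C^*$ with $(b_i^\circ)^N=(-1)^{r-1}\prod_jb_j^\circ$ for all $i$.
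\end{Theorem}

(The shifted level $h'$ of \cite{TW} is positive on the compact Lie algebra, so it is our $-Q$.)

\section{Vanishing of the wallcrossing}

\subsection{Triples}
A \emph{triple} consists of a coherent sheaf $B$ on $C$, a torsion sheaf $A$ on $C$ and a map $B\to A\otimes W$. Triples form an abelian category. We identify a triple with the complex $E=[\pi^*B\to\pi^*A(1)]$ in degrees $0,1$. Its invariants are
$$r=\rk B,\qquad d=\deg B-\deg A,\qquad l=\deg A,$$
and Riemann--Roch gives
\begin{equation}\label{euler}
-\chi(E',E'')=r'r''(g-1)+r''(l'+d')+r'(l''-d'').
\end{equation}
Call a triple \emph{good} if it has no subobject of rank $0$ with $d>0$ and no nonzero quotient of rank $0$ with $d\le0$.

\begin{Lemma}\label{good}
Good triples are the same as torsion free sheaves on $X$ which are trivial on the generic fibre.
\end{Lemma}
\begin{proof}
For such a sheaf $\pi_*E(-1)=\pi_*E(-2)=0$. The relative Beilinson resolution gives
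$$0\to E\to\pi^*B\to\pi^*A(1)\to0,\qquad A=R^1\pi_*E(-1),\quad B=R^1\pi_*(E\otimes K_{X/C}),$$
functorially and compatibly with families. Here $A$ is torsion. A subtriple of rank $0$ gives an injective map of sheaves on $X$, so it has $d\le0$. A quotient of rank $0$ gives a surjection of pure one-dimensional sheaves. If $d\le0$ this is an isomorphism, so $l=0$ and the quotient is zero.

Conversely take a good triple. If $\pi^*B\to\pi^*A(1)$ were not surjective at a point over $P\in C$, there would be a quotient $A\to\oo_P$ such that the image of $B$ in $W|_P$ has length at most $1$. This is a forbidden quotient triple. If the kernel had torsion, the induced pencil $\Hom(\oo_P,B)\otimes\oo_{\PP^1}\to\Hom(\oo_P,A)\otimes\oo_{\PP^1}(1)$ would have a kernel for some $P$. By Kronecker's classification it would have a summand $\oo^{j+1}\to\oo(1)^j$, which is a forbidden subtriple.
\end{proof}

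A torsion free sheaf is \emph{prioritary} if $\Ext^2(E,E(-F))=0$ for all fibres $F$. By Serre duality the sheaves of Lemma~\ref{good} are prioritary, and so are the slope $H$-semistable sheaves when $\alpha>g-\frac12$. Walter \cite{Wa} proved that the stack of prioritary sheaves with given rank and Chern classes is smooth and irreducible.

\subsection{Walls}

\begin{Lemma}\label{walls}
All walls are at most $l/2$, and there are finitely many above any given polarization. For $\alpha>l/2$, a torsion free sheaf is $H$-semistable if and only if it is trivial on the generic fibre and no subsheaf of fibre degree $0$ destabilizes it.
\end{Lemma}
\begin{proof}
Let $E$ be slope semistable, with generic splitting type $\bigoplus\oo(a_i)^{r_i}$, $a_1>a_2>\cdots$. Then $\sum r_ia_i=0$. The factors of the relative Harder--Narasimhan filtration have Chern characters $e^{a_iG}(r_i+d_iF-l_i[pt])$, with $l_i\ge0$ by Lemma~\ref{good}. Semistability and summation by parts give $\sum a_i(d_i+\alpha r_ia_i)\le0$. Hence
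$$l=\sum(l_i-a_id_i)\ge\alpha\sum r_ia_i^2.$$
So all $a_i$ vanish if $\alpha>l/2$. If $E'\subset E$ is saturated, of the same slope and of fibre degree $\pm k$ with $k>0$, the same inequality for $E'\oplus E/E'$ gives $l\ge2k\alpha$. Since also $2rk\alpha\in\Z$, the claims on walls follow.

Finally let $\alpha>l/2$ and let $E$ satisfy the stated condition. Its subsheaves have fibre degree $\le0$. Suppose that one of negative fibre degree has slope at least that of $E$. By Grothendieck's boundedness lemma there is a largest $\alpha'\ge\alpha$ for which this happens. Then $\alpha'$ is a wall, a contradiction.
\end{proof}

\subsection{The stack of all triples}
Let $\Coh_{r,d+l}$ be the stack of coherent sheaves of rank $r$ and degree $d+l$ on $C$, and $\cT_l$ that of torsion sheaves of length $l$. Both are smooth. The triples with invariants $r,d,l$ form the quasi-smooth derived stack
$$\cN_l:=\operatorname{Spec}\Sym\big(R\Hom(B,A\otimes W)^\vee\big)\longrightarrow\Coh_{r,d+l}\times\cT_l,$$
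whose tangent complex is $R\Hom(E,E)[1]$. It is smooth at good triples, where $\Ext^2(E,E)=0$.

\begin{Proposition}\label{alltriples}
Let $m\ge0$, $\alpha>l/2$ and $\cM_H\ne\emptyset$. Then $\cM_H$ is the semistable locus of a $\Theta$-stratification of $\cN_l$ which satisfies \eqref{ineq}. In particular $R\Gamma(\cM_H,\lambda(v))=R\Gamma(\cN_l,\lambda(v))$.
\end{Proposition}
\begin{proof}
Choose a sufficiently small transcendental $\epsilon>0$. For a triple $E'$ with invariants $r',d',l'$ put
$$\vartheta(E'):=rd'-r'd-\epsilon(rl'-r'l)-\epsilon^2(r'+l').$$
This is additive and determines the invariants. A nonzero subquotient of rank $0$ of a triple in $\cN_l$ has $\vartheta>0$ if $d'>0$, and $\vartheta<0$ otherwise.

For $E\in\cN_l$ let $E'$ be a subobject with maximal $\vartheta$, and put $E''=E/E'$. It is unique, because the sum and intersection of two such subobjects again maximize $\vartheta$ and thus have the same invariants. Nonzero quotients of $E'$ have $\vartheta>0$ and nonzero subobjects of $E''$ have $\vartheta<0$. Hence $\Hom(E',E'')=0$.

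By properness of Quot schemes, the maximum of $\vartheta$ is upper semicontinuous and takes finitely many values on a bounded family. It is the same for $E$ and $E'\oplus E''$. Over the open substack where it is at most $\vartheta_0$, the space of subobjects with $\vartheta=\vartheta_0$ is proper, injective on geometric points and unramified, so it is a closed substack. Thus the filtrations $E'\subset E$ define a $\Theta$-stratification.

If $E'=0$, then $E$ is good. Saturated subsheaves of fibre degree $0$ are subtriples, so $E\in\cM_H$ by Lemma~\ref{walls}. Conversely if $E\in\cM_H$, then $E'$ is good. So it is a subsheaf of fibre degree $0$, and semistability forces $E'=0$.

Now let $E'\ne0$. Then $E''\ne0$, and $\chi(E'\otimes v)=\frac mr(rd'-r'd)\ge0$. It remains to show $\chi(E',E'')<0$. Let $T'\subset E'$ maximize $\vartheta$ among the subobjects of rank $0$, and let $\bar E''\subset E''$ maximize it among those of full rank. Then $\bar E':=E'/T'$ and $\bar E''$ are good. We have $\Hom(\bar E',\bar E'')=0$, and $\Ext^2(\bar E',\bar E'')=0$ by Serre duality. With $T'':=E''/\bar E''$, formula \eqref{euler} gives
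$$-\chi(E',E'')=\dim\Ext^1(\bar E',\bar E'')+r''\big(l(T')+d(T')\big)+r'\big(l(T'')-d(T'')\big).$$
The two brackets are positive unless $T'=0$, respectively $T''=0$. If $r'=0$ then $T'=E'$, and if $r''=0$ then $T''=E''$. So the sum is positive unless $T'=T''=0$ and $\Ext^1(E',E'')=0$. In that case $E$ is a prioritary sheaf, and its destabilizing subsheaf extends to every deformation of $E$. This contradicts Walter's theorem, since $\cM_H\neq\emptyset$.
\end{proof}

\subsection{Change of polarization}

\begin{Proposition}\label{change}
Assume $\cM_H\neq\emptyset$ and the conditions of Theorem~\ref{main}(2). Let $H_1=\alpha_1F+G$ with $\alpha_1>\max(\alpha,l/2)$. Then $\cM_{H_1}\ne\emptyset$ and $R\Gamma(\cM_H,\lambda(v))\simeq R\Gamma(\cM_{H_1},\lambda(v))$. This remains true after tensoring with a perfect complex from $\Pic(X)$.
\end{Proposition}
\begin{proof}
By Walter's theorem a general sheaf in $\cM_H$ is trivial on the generic fibre. Such a sheaf stays semistable when $\alpha$ increases. So all the moduli stacks that we meet are nonempty.

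Let $\alpha'>\alpha$ be a wall, and let $H_+$, $H_-$ be polarizations just above and below it. The stack $\cY$ of slope $(\alpha'F+G)$-semistable sheaves is smooth and irreducible. The Gieseker Harder--Narasimhan filtrations for $H_\pm$ give $\Theta$-stratifications of $\cY$ with semistable loci $\cM_{H_\pm}$, and their factors $E_i$ are slope semistable of equal slope on the wall (see \cite{Yo,Ni}). For $i<j$ we have $-\chi(E_i,E_j)=\dim\Ext^1(E_i,E_j)$. We check \eqref{ineq} for both stratifications.

A step for $H_\pm$ has $c_1(E')-\frac{r'}rdF=\pm k(G-\alpha'F)$ with $k\in\Z_{\ge0}$, so
$$\chi(E'\otimes v)=\pm k(n-m\alpha').$$
If $k=0$ for all steps, then \eqref{ineq} holds for one of them, because the codimension $-\sum_{i<j}\chi(E_i,E_j)$ of the stratum is positive. Otherwise choose a step with $k>0$.

For $H_+$, let $Y$ be a union of $j$ general fibres, where $2\alpha'+1-2g\le j<2\alpha'+2-2g$. Then $K_X+Y$ has negative degree on the wall, so $\Ext^2(E',E''(-Y))=0$. Thus $\Ext^1(E',E'')$ surjects onto $H^1(Y,E'^\vee\otimes E'')$. This space has dimension at least $jk$, because on a fibre $E'$ has degree $k$ and $E''$ has a summand of negative degree. So the left hand side of \eqref{ineq} is at least $k(n+1-2g-(m-2)\alpha')$. This is positive, as $\alpha'\le l/2$.

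For $H_-$, put $b:=kr/(r'r'')\ge4/r$. Riemann--Roch and Bogomolov's inequality give
$$-\chi(E',E'')\ge r'r''(b+1)(\alpha'b+g-1)\ge kr\Big(\alpha'b+\alpha'-1-\frac1b\Big)\ge k(r+4)\Big(\alpha'-\frac r4\Big).$$
So the left hand side of \eqref{ineq} is at least $k((m+r+4)\alpha'-n-r-r^2/4)>0$.
\end{proof}

\section{Euler characteristics on the stack of torsion sheaves}\label{torsion}

We write $\CT$ for the constant term of a Laurent series, and $f':=x\,df/dx$.

\subsection{A constant term formula}
Let $\widetilde\cT_k$ be the stack of torsion sheaves with a complete flag $T=T_0\supset\dots\supset T_k=0$. Write $T_{i-1}/T_i=x_i\otimes\oo_{P_i}$ with $x_i$ a line. Then $\widetilde\cT_k$ is an iterated vector bundle stack over $C^k\times B\mathbb G_m^k$, built from the complexes $R\Hom(x_i\oo_{P_i},x_j\oo_{P_j})[1]$ with $i<j$. Their duals have Chern characters $(e^{-\delta_{ij}}-1)x_i/x_j$, where $\delta_{ij}$ is the class of a diagonal.

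Let $\varpi:C^k\to C^{(k)}$ be the map to the symmetric product. The map $\widetilde\cT_k\to\cT_k\times_{C^{(k)}}C^k$ is \'etale locally the Grothendieck--Springer resolution modulo $GL_k$, so the derived direct image of $\oo$ is $\oo$. By flat base change, the pullback under $\varpi$ of a direct image from $\cT_k$ can therefore be computed on $\widetilde\cT_k$.

Let $\cP$ be obtained from complexes $R\Gamma(T\otimes U)$, with $U$ perfect on $C$, by tensor products, duals, Schur functors and determinants. Let $\cP(x)$ be its Chern character at $T=\bigoplus x_i\oo_{P_i}$. Riemann--Roch on $C^{(k)}$ now gives
\begin{equation}\label{ct}
\chi(\cT_k,\cP)=\frac1{k!}\int_{C^k}\varpi^*\td(C^{(k)})\,\CT\Big[\cP(x)\prod_{i<j}\frac{1-x_i/x_j}{1-e^{-\delta_{ij}}x_i/x_j}\Big],
\end{equation}
where we expand in the $x_i/x_j$ with $i<j$.

\begin{Remark}\label{family}
The class in $K(C^k)_\Q$ with Chern character $\varpi^*\td(C^{(k)})/(k!\td(C^k))$ pushes forward to $1$ on $C^{(k)}$. It is a polynomial in diagonals and line bundles from the factors, because $\varpi^*T_{C^{(k)}}$ is filtered by the line bundles $T_{C,P_i}(\sum_{j<i}\delta_{ij})$. Hence, when the $U$ depend on parameters, \eqref{ct} computes the direct image in rational $K$-theory, with $\int_C\ch U$ read as $R\Gamma(U\otimes K_C^{1/2})$. In particular, if the $U$ are associated to the universal bundle over $\Bun_r$, the result is an even class.
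\end{Remark}

For a Laurent series $\bs f$ in $x$ or in $x^{-1}$, let $\cZ(\bs f)$ be the sum over $k\geq0$ of the right hand side of \eqref{ct} with $\cP(x)=\prod_i\bs f(x_i)$, the $i$-th factor being pulled back from the $i$-th copy of $C$. This is a formal power series in the coefficients of $\bs f$. As $\omega_i\delta_{ij}=\omega_j\delta_{ij}$, it does not change under substitutions $x\mapsto xe^{s\omega}$.

We put $\bs p_k(T):=\ch\psi^kT$, with $\psi^k$ the Adams operation. For $T=x\oo_P$ this is $x^k(1-e^{-k\delta})=k\delta\cdot(xe^{-\kappa})^k$. Therefore
\begin{equation}\label{symbol}
\exp\int_C\sum_{k\ge1}\frac{\bs a_k\bs p_k(T)}k\quad\text{corresponds to}\quad\bs f=\bs\phi(xe^{-\kappa}),\qquad\bs\phi(x):=\exp\sum_{k\ge1}\bs a_kx^k.
\end{equation}

\subsection{The generating function}
Let $c=1-\CT f+\cdots$ be the power series in the coefficients of $f$ determined by $\CT\log(c+f)=0$. Put
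$$\sum_{k\in\Z}\beta_kx^k:=\log(1+f/c),\qquad S(f):=-\CT\Li_2(-f/c)-\tfrac12(\log c)^2.$$
Then $\beta_0=-\log c$. So the expression for $S$ is stationary in $c$, and
\begin{equation}\label{dS}
dS=\CT\big[\log(1+f/c)\,df/f\big].
\end{equation}

\begin{Proposition}\label{tors}
$$\cZ(\bs f)=e^{\int_CS(\bs f)}\left(\frac{\exp\sum_{k>0}k\beta_k\beta_{-k}}{\CT[c/(c+f)]}\right)^{1-g}.$$
\end{Proposition}
\begin{proof}
Fix $q>0$ and consider
$$\bs f=\bs\nu(x)\prod_{j=1}^q(1-w_j/x)^{-1},$$
expanded in $1/x$, where $\bs\nu$ is $zx^{1-q}$ times a polynomial and $z$ is a formal variable. The coefficient of $z^k$ on either side is a polynomial in the $w_j$ and the coefficients of $\bs\nu$. Taking $w=0$ and $q$ large gives all Laurent polynomials. So it is enough to treat distinct $w_j\in\C^*$ and $\bs\nu=zx^{1-q}e^{\bs a_0}\bs\phi(x)$, with finitely many nonzero $\bs a_k$, all nilpotent.

\emph{Step 1. Passage to a Quot scheme.}
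Let $\operatorname{Quot}_k$ parametrize the quotients $T$ of length $k$ of $\oo_C^q$, with the torus action of weights $w_j$. It is smooth over $\cT_k$, and its pullback to $\widetilde\cT_k$ is a tower of projective bundles over $C^k$. The $j$-th of these parametrizes the quotient lines $x_j$ of a rank $q$ bundle with Chern character $\sum w_i-\sum_{i<j}x_i(1-e^{-\delta_{ij}})$. For $s>-q$ the direct image of $x_j^s$ is the $s$-th symmetric power of this bundle (zero if $s<0$), which involves only nonnegative powers of the other $x_i$.

Pushing down the tower thus reproduces \eqref{ct}. Hence $\cZ(\bs f)$ is the sum over $k$ of the equivariant indices on $\operatorname{Quot}_k$ of the class given by $\prod\bs\nu(x_i)$. By \eqref{symbol} this is a class in topological $K$-theory tensored with $\mathbb A$: the product of $z^k(\det H^0(T))^{1-q}$ and an exponential of K\"unneth components of $c_1(T)$ and the $\psi^jT$.

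\emph{Step 2. Localization.}
The fixed components are the products $\prod_jC^{(k_j)}$, where the kernel is $\bigoplus w_j\oo(-D_j)$. Write $[D_j]=k_j\omega+\gamma_j+\eta_j$ with $\gamma_j\in H^1(C)\otimes H^1(\Pic^{k_j})$. Put $\bs\rho_j:=w_je^{-[D_j]}$, so that $\rho_j=w_je^{-\eta_j}$. For a family of line bundles $\mathcal L$ with Chern character $\bs y$, Riemann--Roch gives
$$\ch\Sym R\Gamma(\mathcal L)^\vee=(1-y^{-1})^{g-1}\exp\Big(-\int_C\Li_2(\bs y^{-1})\Big).$$
Since $C^{(k_j)}$ is the projectivization of the Picard complex over $\Pic^{k_j}$, integration against its Todd class is the operation $\operatorname{res}_{\eta_j=0}d\eta_j\int_{\Pic^{k_j}}\ch\Sym R\Gamma(\oo(D_j))^\vee$. The normal bundle has class $\sum_{i\ne j}\frac{w_j}{w_i}\big(R\Gamma\oo(D_i)-R\Gamma\oo(D_i-D_j)\big)$. Thus
\begin{equation}\label{loc}
\cZ(\bs f)=\sum_{k_1,\dots,k_q\ge0}\operatorname{res}_{\eta=0}d\eta\int_{\prod\Pic^{k_j}}\Omega^{1-g}\exp\int_C\cW(\bs\rho;\bs a),
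\end{equation}
where
\begin{align*}
\cW&:=\sum_{i\ne j}\Li_2(\rho_i/\rho_j)-\sum_{i,j}\Li_2(\rho_i/w_j)+\sum_j\int_{\rho_j}^{w_j}\log\nu(x)\frac{dx}x,\\
\Omega&:=\frac{\Delta(\rho)}{\prod_{i,j}(1-\rho_i/w_j)}\prod_j\frac{\nu(w_j)}{\nu(\rho_j)}.
\end{align*}
The last product comes from the shift by $\kappa$ in \eqref{symbol}. The integrand does not depend on the branches of $\log$ and $\Li_2$.

Let $\partial_j=\rho_j\partial/\partial\rho_j$, and let $\mathbb E$ be the matrix with all entries $1$. The integrand depends on the $k_j$ only through the factor $\prod Y_j^{k_j}$, where
$$Y_j:=e^{-\partial_j\cW}=-f(\rho_j)\prod_i\frac{w_i}{\rho_i},\qquad\text{so that}\qquad-\partial^2\cW=\diag\Big(\frac{f'(\rho_j)}{f(\rho_j)}\Big)-\mathbb E.$$
The exponent is of degree two in the $\gamma_j$. So the integral over the Picard varieties is Gaussian: it gives $\det(-\partial^2\cW)^g$ and replaces the $\gamma_j$ by their stationary values. The matrix $(\partial^2\cW)^{-1}$ is regular at $\eta=0$. The factor $\Omega^{1-g}\det(-\partial^2\cW)^g$ has simple poles along the $\eta_j=0$, and $\eta_jY_j/z$ is a unit. Thus the multivariate Lagrange--B\"urmann formula applies. It evaluates the sum over the $k_j$ at the solution of $Y_1=\dots=Y_q=1$, and divides by $\det(-\partial\log Y_i/\partial\eta_j)=\det(-\partial^2\cW)$. Writing $\cW_{cr}(a)$ for the critical value, we get
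$$\cZ(\bs f)=e^{\int_C\cW_{cr}(\bs a)}\big(\Omega/\det(-\partial^2\cW)\big)^{1-g}.$$

\emph{Step 3. Evaluation.}
At the solution, the $\rho_j$ are zeros of $\tilde c+f$ with $\tilde c:=\prod\rho_i/w_i$. So
$$\tilde c+f=R(x)\prod_j\frac{1-\rho_j/x}{1-w_j/x}$$
for a polynomial $R\equiv1\bmod z$. The rational function $f$ vanishes at $x=0$, whence $R(0)=1$. Therefore $\tilde c=c$, $\log R=\sum_{k>0}\beta_kx^k$, and $k\beta_{-k}=\sum_j(w_j^k-\rho_j^k)$ for $k>0$. This shows $\partial\cW_{cr}/\partial a_k=\beta_{-k}=\partial S/\partial a_k$ for all $k\ge0$, and thus $\int_C\cW_{cr}(\bs a)=\int_CS(\bs f)$. The factorization also gives
$$\nu(w_j)=R(w_j)\prod_i(1-\rho_i/w_j),\qquad\frac{f'(\rho_j)}{f(\rho_j)}=\frac{R(\rho_j)}{\nu(\rho_j)}\prod_{i\ne j}(1-\rho_i/\rho_j).$$
Hence
$$\frac\Omega{\det(-\partial^2\cW)}=\prod_j\frac{R(w_j)}{R(\rho_j)}\cdot\Big(1-\sum_j\frac{f(\rho_j)}{f'(\rho_j)}\Big)^{-1}.$$
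The product is $\exp\sum k\beta_k\beta_{-k}$. The bracket is the sum of the residues of $\frac c{c+f}\frac{dx}x$ at $0$ and the $\rho_j$, which is $\CT[c/(c+f)]$.
\end{proof}

\subsection{A special case}
Let $N\ge1$ and $f=zx^{-N}\phi(x)$. Give $a_k$ degree $k$. In $c$, $S(f)$ and $\cZ(\bs f)$ the coefficient of $z^j$ then has degree $Nj$. So we may regard them as power series in the $a_k$, with $z$ any unit. Weierstrass preparation and the definition of $c$ give
$$c+f=R(x)\prod_{i=1}^N(1-\rho_i/x),\qquad R(0)=1,$$
with $R$ a power series in $x$. The $\rho_i$ deform the roots of $x^N+z$, and
\begin{equation}\label{roots}
\rho_i^N/\phi(\rho_i)=-z/c,\qquad\prod\nolimits_i(-\rho_i)=z.
\end{equation}
Differentiating the factorization gives
\begin{equation}\label{h}
h_i:=N-\frac{\phi'(\rho_i)}{\phi(\rho_i)}=\frac{f'(\rho_i)}c=\frac{R(\rho_i)}c\prod_{j\ne i}(1-\rho_j/\rho_i).
\end{equation}
Put $\sigma:=\sum_i1/h_i$ and $S_N(z,a):=S(f)$.

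\begin{Corollary}\label{pole}
We have $dS_N=-\log c\,\frac{dz}z-\sum_k\big(\sum_i\rho_i^k\big)\frac{da_k}k$. For a power series $\psi=\psi_0+\psi_1x^{-1}+\cdots$,
$$\cZ\big(\bs zx^{-N}\bs\phi(x)e^{\psi\omega}\big)=e^{\int_CS_N(\bs z,\bs a)}\,c^{-\psi_0}\,e^{\CT[\psi\log R]}\,\Big(\sigma\prod_iR(\rho_i)\Big)^{g-1}.$$
\end{Corollary}
\begin{proof}
Use Proposition~\ref{tors} and \eqref{dS}. Here $k\beta_{-k}=-\sum\rho_i^k$, so $\exp\sum k\beta_k\beta_{-k}=\prod R(\rho_i)^{-1}$. Summing the residues at the $\rho_i$ gives $\CT[c/(c+f)]=\sigma$.
\end{proof}

\section{$K$-theoretic Donaldson invariants of ruled surfaces}\label{proof}

\subsection{Reduction to the curve}
Let $m\ge1$ and $N:=r+m$. The classes $U_0:=\pi_!v$ and $U_1:=\pi_!(v(1))$ have rank $m$, and
$$\chi(U_0)=\chi(v),\qquad\chi(U_1)=\chi(v)+n+\tfrac m2\deg W.$$
By definition $R\Gamma(\cN_l,\lambda(v))$ is the cohomology on $\Coh_{r,d+l}\times\cT_l$ of
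\begin{equation}\label{integrand}
\det R\Gamma(B\otimes U_0)^{-1}\otimes\det R\Gamma(A\otimes U_1)\otimes\Sym R\Hom(B,A\otimes W)^\vee.
\end{equation}
The scalar automorphisms of $A$ show that only $\Sym^{ml}$ contributes.

We stratify by the length $k$ of the torsion subsheaf $T\subset B$ and apply Theorem~\ref{HL}(2). With $B'=B/T$, the centres are components of $\Bun_r\times\cT_k\times\cT_l$, and
$$\TT^-=\Ext^1(T,B'),\qquad\TT^+=\Hom(B',T)[1].$$
The scalars of $T$ show that only $k\le l$ contribute. Each contribution is finite dimensional by \cite[Lemma~1.5]{TW}, and is computed by \eqref{ct}, Remark~\ref{family} and Theorem~\ref{TW}.

Let $\mathbb D$ be the free supercommutative algebra on the K\"unneth components of symbols $\bs p_k$, $k\ge1$, which stand for $\ch\psi^kB$. After the substitution $x\mapsto xe^{-\omega\deg W/2}$, the last two factors of \eqref{integrand}, weighted by $t^l$, correspond to
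$$\bs f_A=t\,x^me^{(\chi(v)+n)\omega-m\kappa}\exp\Big(2\sum_k\frac{\bs p_kx^{-k}}k\Big).$$
So integration over $A$ gives $\cZ(\bs f_A)\in\mathbb D[[t]]$. For $T$, the factor $\det R\Gamma(T\otimes U_0)^{-1}$ and the factors in Theorem~\ref{HL}(2) correspond to
$$x^{-m}e^{-\chi(v)\omega+m\kappa}\prod_{i=1}^r\frac{-\bs b_ie^{2\kappa}}x\cdot\frac{1-\bs b_i/x}{1-\bs b_ie^{2\kappa}/x}.$$

For $\Phi\in\mathbb D$, define $I(\Phi)$ by substituting $\bs p_k=\sum\bs b_i^k+\bs p_k(T)$, applying \eqref{ct} with these factors, summing over the length of $T$, multiplying by $(\prod b_i)^{-\chi(v)}$, and applying the right hand side of Theorem~\ref{TW}. The line bundle $\det R\Gamma(B'\otimes U_0)^{-1}$ is algebraically equivalent to $\Theta^m\otimes(\det B'|_{pt})^{-\chi(v)}$. Summing over all degrees of $B'$ is harmless, since the scalars of $B$ act with nonzero weight unless $\deg B=d+l$. Thus
\begin{equation}\label{reduction}
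\sum_{l\ge0}\chi(\cN_l,\lambda(v))t^l=I\big(\cZ(\bs f_A)\big).
\end{equation}

A linear functional on $\mathbb D$ is determined by its value on $\Phi_a:=\exp\int_C\sum_k\bs a_k\bs p_k/k$. By \eqref{symbol} and the substitution $x\mapsto xe^\kappa$,
\begin{equation}\label{I}
I(\Phi_a)=\sum_{b^\circ}\Big\<e^{\int_C\sum_{k,i}\bs a_k\bs b_i^k/k}\,\cZ\big(\bs zx^{-N}\bs\phi(x)e^{\psi\omega}\big)\Big(\prod b_i\Big)^{-\chi(v)}\Big(\frac{\Delta(b)}{\det Q}\Big)^{1-g}\Big\>_Q,
\end{equation}
where
$$\bs z=\prod_i(-\bs b_i),\qquad\psi=-\chi(v)+(1-g)\Big(r+2\sum_i\frac{b_i/x}{1-b_i/x}\Big).$$

\subsection{Exchange of rank and level}
We now express both $I$ and $\cZ(\bs f_A)$ by Gaussian integrals in $m-1$ variables. Let $M\ge1$ and $s\in\Q$, and let $x_1^\circ,\dots,x_m^\circ$ be distinct and nonzero, with equal $M$-th powers. Let $Q_M$ be the form $-M\sum u_j^2$ on the hyperplane $\sum u_j=0$. With $\bs x_j=x_j^\circ e^{\bs u_j}$ define
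$$[\Phi]_{x^\circ,M,s}:=\Big\<\Phi\big|_{\bs p_k=-\sum_j(-\bs x_je^{s\omega})^k}\Big(\frac{\Delta(x)}{mM^{m-1}}\Big)^{1-g}\Big\>_{Q_M}.$$
The form $\sum h_ju_j^2$ has Gram determinant $\prod h_j\cdot\sum1/h_j$ on the lattice $\sum u_j=0$. So Lemma~\ref{gauss} gives
\begin{equation}\label{dual}
[\Phi_a]_{x^\circ,M,s}=e^{\int_CS(\bs a)}\prod_j\phi(\rho_j)^{-s}\left(\frac{\Delta(\rho)}{\prod_jh_j\cdot\sum_j1/h_j}\right)^{1-g}.
\end{equation}
Here the $\rho_j$ are the deformations of the $-x_j^\circ$ for which $\prod\rho_j$ is constant and $\rho_j^M/\phi(\rho_j)$ is independent of $j$. Furthermore $h_j=M-\phi'(\rho_j)/\phi(\rho_j)$ and $\partial S/\partial a_k=-\sum_j\rho_j^k/k$.

\begin{Proposition}\label{exchange}
\begin{enumerate}
\item For a constant $\psi_0$ we have
$$\cZ\big(tx^{-m}\bs\phi(x)e^{\psi_0\omega}\big)=[\Phi_a]_{t^{1/m}y^\circ,\,m,\,1-g+\psi_0/m}.$$
\item For all $\Phi\in\mathbb D$ we have
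$$I(\Phi)=\sum_{x^\circ\in\mathcal B_{r,m}}\zeta^{-\chi(v)}[\Phi]_{x^\circ,\,N,\,1-g-\chi(v)/m}.$$
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Apply Corollary~\ref{pole} with $m$ in place of $N$. By \eqref{h} we have $\prod R(\rho_j)=c^m\prod h_j/\Delta(\rho)$, and by \eqref{roots} we have $c^m=\prod\phi(\rho_j)$. This gives \eqref{dual}.

(2) We can assume $\Phi=\Phi_a$. A set $b^\circ$ consists of $r$ roots of $x^N+\prod(-b_i^\circ)$. Write the other roots as $-x_1^\circ,\dots,-x_m^\circ$. This is a bijection from the sets $b^\circ$ to $\mathcal B_{r,m}$, and $\prod b_i^\circ=\zeta$. We compare corresponding summands.

By Corollary~\ref{pole} the summand of \eqref{I} is $\<e^{\int_CV}\Psi\>_Q$, with
$$V=\sum_{k,i}\frac{a_kb_i^k}k+S_N(z,a),\qquad\Psi=\Big(\frac{\prod b_i}c\Big)^{-\chi(v)}\left(\frac{\Delta(b)\prod_{i=1}^rR(b_i)^2}{\det Q\cdot c^r\sigma\prod_{i=1}^NR(\rho_i)}\right)^{1-g}.$$
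We apply Lemma~\ref{gauss}. The equations for the critical point are
$$Nu_i-\sum\nolimits_ju_j=\log\phi(b_i)-\log c,\qquad\text{that is,}\qquad b_i^N/\phi(b_i)=-z/c.$$
So at the critical point the $b_i$ are among the roots \eqref{roots}. We number these so that $\rho_i=b_i$ for $i\le r$. Then $\prod_{j>r}(-\rho_j)=1$, so $\bar\rho:=(\rho_{r+1},\dots,\rho_N)$ is the solution which occurs in \eqref{dual}. The derivative of the critical value with respect to $a_k$ is
$$\frac1k\Big(\sum_{i\le r}b_i^k-\sum_{i\le N}\rho_i^k\Big)=-\frac1k\sum_{j>r}\rho_j^k.$$
Thus the exponential factors agree.

For fixed $a$, \eqref{roots} gives $h_i\,d\log\rho_i=d\log(z/c)$, and hence $d\log z=\sigma\,d\log(z/c)$. With $\bar\sigma:=\sum_{j>r}1/h_j$ we obtain
$$\det(Q-\partial_u^2V)=\det\big(\diag(h_1,\dots,h_r)-\mathbb E/\sigma\big)=\frac{\bar\sigma}\sigma\prod_{i\le r}h_i.$$
Therefore, by \eqref{h}, the factor raised to the power $1-g$ is
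$$\frac{\Delta(b)\prod_{i\le r}R(\rho_i)}{c^r\bar\sigma\prod_{i\le r}h_i\prod_{j>r}R(\rho_j)}=\frac{\Delta(\bar\rho)}{c^m\bar\sigma\prod_{j>r}h_j}\prod_{i\le r<j}\frac{1-\rho_i/\rho_j}{1-\rho_j/\rho_i}=\frac{\Delta(\bar\rho)}{\bar\sigma\prod_{j>r}h_j}\Big(\frac{\prod b_i}c\Big)^m.$$
Finally, multiplying the first equation of \eqref{roots} over $j>r$ shows that $(z/c)^m\prod_{j>r}\phi(\rho_j)$ is constant. So $c^{-1}\prod b_i=\zeta\prod_{j>r}\phi(\rho_j)^{-1/m}$. This quantity occurs with total exponent $m(1-g)-\chi(v)$. As $\zeta^m=1$, the summand is $\zeta^{-\chi(v)}$ times \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let first $m\ge1$. By Lemma~\ref{fixdet} and Propositions~\ref{alltriples} and \ref{change}, we have to show that \eqref{reduction} equals $(m/r)^gZ_{r,d}(L;t)$.

By Proposition~\ref{tors}, $\cZ$ is invariant under $x\mapsto1/x$. So Proposition~\ref{exchange}(1) computes $\cZ(\bs f_A)$, with $\bs a_k=2\bs p_k/k$ and $\psi_0=\chi(v)+n-m(1-g)$. We then apply Proposition~\ref{exchange}(2) to each coefficient in $t$. The two shifts $s$ add up to $n/m+1-g$. Thus \eqref{reduction} is
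$$\sum_{x^\circ}\zeta^{dm/r}\Big\<\exp\Big(2\int_C\sum_{i,j}\Li_2\big(\bs x_i\bs y_je^{(n/m+1-g)\omega}\big)\Big)\Big(\frac{\Delta(x)\Delta(y)}{m^{m+1}N^{m-1}}\Big)^{1-g}\Big\>_{Q_N\oplus Q_m},$$
where $\bs x_i=x_i^\circ e^{\bs u_i}$ and $\bs y_j=t^{1/m}y_j^\circ e^{\tilde{\bs u}_j}$. The shift contributes the factor $D^{-2(n/m+1-g)}$. Now apply Lemma~\ref{gauss}, with the scalar parameter $t^{1/m}$, to
$$\frac N2\sum u_i^2+\frac m2\sum\tilde u_j^2+2\sum_{i,j}\Li_2(x_iy_j),\qquad\sum u_i=\sum\tilde u_j=0.$$
The equations for the critical point are \eqref{bethe}, and the Hessian is \eqref{gram}. The critical value lies in $H^0(C)$, so its integral vanishes. The result is the sum in \eqref{Z}.

Now let $m=0$. Up to algebraic equivalence $v=\pi^*U_1(-1)$, with $U_1$ of rank $0$ and degree $n$. Then $\lambda(v)$ is pulled back from the line bundle on $C^{(l)}$ induced by $\det U_1$. We fix the determinant by tensoring with the structure sheaf of a point of $\Pic(X)$, which Corollary~\ref{crit} allows. In \eqref{integrand} only $\Sym^0$ contributes, and the strata with $T\neq0$ do not contribute by Theorem~\ref{HL}(1). The map $\det:\Bun_r\to\Pic(C)$ has $R\det_*\oo=\oo$: this is \cite{Te} in degree $0$, and the other degrees follow by Hecke correspondences. The same holds for $\cT_l\to C^{(l)}$, by \S\ref{torsion}. We are left with the Euler characteristic of the above line bundle on $C^{(l)}$, which is $\Coeff_{t^l}(1-t)^{-(n+1-g)}$.
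\end{proof}

\subsection{Small fibre degree}

\begin{proof}[Proof of Corollary~\ref{small}]
(1) For $m=1$ we have $x_1=1$, $y_1=t$, $D=1-t$ and $\Delta=J=\zeta=1$.

(2) Write $x=(\xi,\xi^{-1})$, $w=\xi^2$, $s=\xi+\xi^{-1}$ and $Y_j=y_j+y_j^{-1}-s$. The equation for $y$ is $Y_1^2=Y_2^2$, and the leading terms force $Y_1=-Y_2$. So $y_1+y_2=2st/(1+t)$, and
$$(1-\xi y_1)(1-\xi y_2)=\frac{(1-t)(1-tw)}{1+t},\qquad D=\frac{(1-t)^2\Pi_w}{(1+t)^2},\qquad\Delta(y)=\frac{4\Pi_w}{(1+t)^2}.$$
The equation for $x$ becomes $w^r(w-t)^2=(1-tw)^2$. As $J$ is the logarithmic Jacobian of the equations, we can compute it by eliminating $y$ first:
$$J=\frac{\partial\log(Y_2^2/Y_1^2)}{\partial\log y_1}\cdot\frac{d}{d\log\xi}\log\frac{w^r(w-t)^2}{(1-tw)^2}=\frac{4(1+t)}{1-t}\Big(2r+\frac{4(1-t^2)}{\Pi_w}\Big).$$
Furthermore $\Delta(x)=2-w-w^{-1}$ and $\zeta^{2d/r}=\varepsilon_w$. The maps $\xi\mapsto\{\xi,\xi^{-1}\}$ and $\xi\mapsto w$ are both two-to-one, so the sum over $\mathcal B_{r,2}$ equals the sum over $w$. It is symmetric in the roots, hence rational in $t$.

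(3) For $r=2$ the roots are $w=-1$, with $\Pi_w=(1+t)^2$ and $\varepsilon_w=(-1)^d$, and the two solutions of $w+w^{-1}=2t$, with $\Pi_w=1-t^2$ and $\varepsilon_w=1$.
\end{proof}

\begin{Remark}\label{three}
Rationality can fail for $m=3$. Let $r=2$ and $g=d=0$, and let $\tau$ be a root of the irreducible cubic $t\tau^3+\tau^2-\tau-1$. Substitution shows that a solution of \eqref{bethe} is given, in terms of elementary symmetric functions, by
$$e_1(x)=e_2(x)=\tau(1+t+t\tau),\qquad e_1(y)=t\tau(2+\tau),\qquad e_2(y)=t\tau(2+t\tau).$$
Up to cube roots of unity, the solutions in \eqref{Z} come from the two roots $\tau_1,\tau_2$ which are finite at $t=0$, and for them $D^{-1/3}=(1+t\tau)/(1-t)^2$. So $Z_{2,0}(nF+3G;t)=\varphi(\tau_1)+\varphi(\tau_2)$ for some $\varphi\in\Q(\tau)$. The two summands differ at $t=0$, because the values of $\Delta(x)$ do. Hence $\varphi\notin\Q(t)$, and $Z_{2,0}=\operatorname{Tr}\varphi-\varphi(\tau_3)$ has degree $3$ over $\Q(t)$.

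For fixed $H$ the generating function is rational \cite{Go}. This suggests that for $g=0$, fixed $H$ and large $l$ one should sum over all solutions of \eqref{bethe} with $\Delta(x)\Delta(y)D\ne0$, which would also give a formula for $\PP^2$. We have not proved this.
\end{Remark}

\end{document}
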